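\documentclass[10pt]{amsart}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Fe}{F_{\mathrm{e}}}
\newcommand{\Ft}{F_{\mathrm{tr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Small data scattering threshold for NLS]{The small data scattering threshold for gauge invariant nonlinear Schr\"odinger equations in dimensions 3 and higher}
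\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $i\partial_tu+\Delta u=g(|u|)u$ on $\R^n$, where $g$ is real and the nonlinearity has the size and H\"older regularity of $|u|^\alpha u$. For $n\le3$, small localized solutions are known to scatter for every short range power $\alpha>2/n$. We show that this fails in every dimension $n\ge4$, and that the threshold is the positive root of $(n+2)\alpha^2+n\alpha=4$. Above it, data that are small in a module regularity space scatter. Below it, there is a nonlinearity for which arbitrarily small multiples of a fixed Schwartz function give solutions that do not decay. For $C^1$ nonlinearities the threshold is the positive root of $n\alpha^2+n\alpha=4$, which exceeds $2/n$ already when $n=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation and the small data scattering problem}
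This article concerns the long time behaviour of small solutions of
\begin{equation}\label{eq:NLS}
Pu:=(i\partial_t+\Delta)u=F(u),\qquad \Delta=\sum_{j=1}^n\partial_{z_j}^2,\qquad t\ge1,\quad z\in\R^n .
\end{equation}
The equation is autonomous, and it is convenient to give the data at $t=1$. We assume throughout that
\begin{equation}\label{eq:range}
n\ge3,\qquad \frac2n<\alpha<\min\Big(1,\frac4n\Big),\qquad 0\le\theta\le\alpha .
\end{equation}
Let $\SF_{\alpha,\theta}$ be the space of functions $F(\omega)=g(|\omega|)\omega$, with $g$ real, that are $C^1$ on $\C=\R^2$ and satisfy
\begin{equation}\label{eq:class}
|F'(\omega)|\le C|\omega|^\alpha,\qquad
|F'(\omega_1)-F'(\omega_2)|\le C|\omega_1-\omega_2|^\theta(|\omega_1|+|\omega_2|)^{\alpha-\theta}.
\end{equation}
Here $F'=(\partial F,\bar\partial F)$. The best constant is a complete norm, denoted $\|F\|_{\alpha,\theta}$. The cases $\theta=0$ and $\theta=\alpha$ are the two customary hypotheses in the subject, and $\pm|\omega|^\alpha\omega$ satisfies both.

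For $F\in\SF_{\alpha,\theta}$, equation \eqref{eq:NLS} is globally well-posed in $L^2$ and in $H^1$. The $L^2$ norm is conserved. Solutions with $H^1$ data stay bounded in $H^1$ and conserve the energy
\[
E(u)=\|\nabla u\|_2^2+\int G(u)\,dz,\qquad G(\omega)=2\int_0^{|\omega|}g(a)a\,da .
\]
See \cite[Chapters 4 and 6]{Caz}. We say that $u$ \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to+\infty$.

Two numbers will appear constantly:
\[
\beta=\frac{n\alpha}2\in(1,2),\qquad s_*=\frac2\alpha-\frac n2\in\Big(0,\frac n2\Big).
\]
The weighted norm $\||z|^{s_*}u\|_2$ is invariant under the scaling of the power nonlinearity. Along a free solution with Schwartz data, the potential $g(|u|)$ is $O(t^{-\beta})$, which is integrable in time. This suggests that small, smooth, localized solutions should scatter whenever $\alpha>2/n$.

For $\theta=\alpha$ and $n\le3$ this was proved by Ginibre, Ozawa and Velo \cite{GOV}. For $n\ge4$ all known results require more than $\alpha>2/n$. As far as we know, it has been open whether this is a defect of the methods. We show that it is not, and we find the correct threshold.

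\subsection{Main result}
Let $J=z+2it\nabla$, whose components generate the Galilean symmetries of $P$. The module regularity norm of order $k$ at time $t$ is
\[
\|u\|_{\W^k_t}^2=\sum_{|\nu|\le k}\|J^\nu u\|_2^2 .
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:range}.
\begin{enumerate}
\item[(i)] Suppose that $s_*<\beta+\theta$. For every $F\in\SF_{\alpha,\theta}$ there is $\delta_0>0$ such that every solution of \eqref{eq:NLS} with $\|u(1)\|_{\W^3_1}\le\delta_0$ scatters. In fact $\ang{z}e^{-it\Delta}u(t)$ converges in $L^2$.
\item[(ii)] Suppose that $s_*>\beta+\theta$. There are $F\in\SF_{\alpha,\theta}$, smooth on $\C\setminus\{0\}$ and with $g\le0$, a radial Schwartz function $u_\star$, and numbers $\eps_j\downarrow0$ with the following property. For each $j$, every solution with $u(1)$ in some $H^1$ neighbourhood of $\eps_ju_\star$ satisfies
\begin{equation}\label{eq:nodecay}
\liminf_{t\to+\infty}\|u(t)\|_{L^{\alpha+2}}>0 ,
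\end{equation}
and does not scatter.
\end{enumerate}
\end{thm}

Taking $\theta=\alpha$ and $\theta=0$ gives the following.

\begin{coro}
Small data scattering holds for all $F\in\SF_{\alpha,\alpha}$ if $\alpha>\alpha_1(n)$, and fails for some $F\in\SF_{\alpha,\alpha}$ if $\alpha<\alpha_1(n)$. The same is true of $\SF_{\alpha,0}$ and $\alpha_0(n)$. Here
\[
\alpha_1(n)=\frac{8}{n+\sqrt{n^2+16n+32}},\qquad \alpha_0(n)=\frac{8}{n+\sqrt{n^2+16n}} .
\]
We have $\alpha_1(n)>2/n$ exactly when $n\ge4$, and $\alpha_0(n)>2/n$ for all $n\ge3$.
\end{coro}

\begin{rmk}
Both thresholds are asymptotic to $4/n$. In high dimensions, therefore, scattering fails on almost the whole interval between $2/n$ and the mass-critical power.
\end{rmk}

\begin{rmk}
The focusing power nonlinearity has standing waves of arbitrarily small mass. They are very wide, and are small in $\W^k_1$ only for $k<s_*$. The data in part (ii) tend to zero in every Schwartz seminorm. The part of the solution that fails to decay is created by the flow.
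\end{rmk}

\begin{rmk}
We do not treat the borderline case $s_*=\beta+\theta$. Part (i) applies to $\pm|u|^\alpha u$, but the nonlinearity in part (ii) is not homogeneous. So we do not determine the threshold for the focusing pure power. Part (ii) shows that an argument which goes below $\alpha_1(n)$ for that equation must use more than gauge invariance, the conservation laws and \eqref{eq:class}.
\end{rmk}

\subsection{Related literature}
We mention only work that bears directly on the threshold.

Strauss \cite{St81} proved small data scattering for $n\alpha^2+(n-2)\alpha>4$, without using gauge invariance. For power nonlinearities, scattering fails when $\alpha\le2/n$; see \cite{Bar}. Cazenave and Weissler \cite{CW} used the pseudoconformal transformation to reach $\alpha>4/(n+2)$.

The two results closest to part (i) are \cite{GOV} and \cite{CCDW}. Ginibre, Ozawa and Velo \cite{GOV} used fractional Galilean regularity to cover $s_*<\min(2,1+\alpha)$; see also \cite{NO}. Cazenave, Correia, Dickstein and Weissler \cite{CCDW} reached $\alpha>\alpha_0(n)$ for the pure power, which is an improvement when $n\ge7$. The proof of part (i) combines their $L^r$ approach with the difference quotients of \cite{GOV}. For $n\ge4$ and $\theta=\alpha$ it enlarges both ranges. Part (ii) shows that the exponent of \cite{CCDW} is optimal among $C^1$ nonlinearities.

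The whole range $\alpha>2/n$ is available for the pure power under extra assumptions. Tsutsumi and Yajima \cite{TY} treat the defocusing sign, and Cazenave and Naumkin \cite{CN} treat a class of nowhere vanishing data. For recent work on nonlinearities without scale invariance see \cite{BFGV}.

The negative results above $2/n$ that we know of, for data in strong weighted norms, concern nonlinearities that are not gauge invariant. Miyazaki and Sobajima \cite{MS} showed that a non-oscillating part such as $|u|^{1+\alpha}$ rules out scattering states below the Strauss exponent; see also \cite{GMT}, and \cite{KMM} for positive results. Our construction produces a non-oscillating source from a gauge invariant nonlinearity.

Finally, Keel and Tao \cite{KT99} conjectured that $1+2/n$ is not the threshold for small data global existence for Klein--Gordon equations in high dimensions; see the account in \cite{Sch}. Part (ii) is a Schr\"odinger counterpart of that prediction.

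\subsection{Links with the article \cite{HJ}}
Hassell and Jia \cite{HJ} solve the large data final state problem for odd powers in dimensions at most 3. They measure the solution by a module of vector fields generating symmetries of $P$. In the variable $\zeta=z/(2t)$ their time-dependent norms become fixed Sobolev norms, and the nonlinearity acquires a decaying factor. A tame estimate and an energy bound then carry the solution to all times.

We follow this scheme, keeping only the Galilean generators. Their polynomial nonlinearities propagate module regularity of every order, whereas ours propagate order $1+\theta$. Part (i) makes the most of that amount. For part (ii) we rescale the module, replacing $J$ by $R^{-1}J$ with $R$ large. The rescaled norm is the one in which the wave responsible for \eqref{eq:nodecay} has a limit.

\subsection{Outline of the proof, and structure of the paper}
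Section~\ref{sec:module} collects the properties of the module that we need, and Section~\ref{sec:contraction} proves part (i).

The idea behind part (ii) is as follows. A free wave with final state $f$ has phase $t|\zeta|^2$ and modulus $(2t)^{-n/2}|f(\zeta)|$. If $f=\eps|\zeta|^{-n}$ on an annulus, then the phase is a function of the modulus there. An oscillating function $g(|u|)$ can therefore cancel the phase on an open set of spacetime. We do this at times $t\sim R$, where \eqref{eq:class} allows $g$ to have size $R^{-\beta-1-\theta}$. The result is a wave at rest, of width $R$ and with $L^2$ norm up to $R^{-\beta-\theta}$. A nonlinearity of order $\alpha$ can bind a wave of width $R$ once its norm exceeds $R^{-s_*}$. This is the origin of the condition $s_*>\beta+\theta$.

Section~\ref{sec:slow} constructs this wave and follows it to time $R^2$. Section~\ref{sec:global} shows that it stays bound for all later times, and then sums the construction over a lacunary sequence of scales.

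\section{Module regularity spaces}\label{sec:module}

\subsection{The pseudoconformal variable}
Define a unitary map of $L^2$ by
\[
(\T_tv)(z)=(2t)^{-n/2}e^{i|z|^2/4t}\,v\Big(\frac z{2t}\Big).
\]
Direct computation gives
\begin{equation}\label{eq:inter}
\begin{gathered}
J\T_tv=\T_t(i\nabla_\zeta v),\qquad \nabla_z\T_tv=\T_t\Big(i\zeta+\frac{\nabla_\zeta}{2t}\Big)v,\\
P\T_tv=\T_t\Big(i\partial_t+\frac{\Delta_\zeta}{4t^2}\Big)v .
\end{gathered}
\end{equation}
Thus $\T_t$ identifies $H^k(\R^n_\zeta)$ with $\W^k_t$. The free solutions are the functions $\T_te^{-i\Delta/4t}f$, where the final state $f$ is a constant multiple of the Fourier transform of the value at $t=0$.

We also have $J=e^{it\Delta}ze^{-it\Delta}$, so $J$ commutes with $P$. Gauge invariance gives $F=\omega\,\partial F-\bar\omega\,\bar\partial F$, and hence
\begin{equation}\label{eq:chain}
JF(u)=\partial F(u)\,Ju-\bar\partial F(u)\,\overline{Ju}.
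\end{equation}

We shall use the endpoint Strichartz estimate \cite{KT98}. On any interval $[t_0,t_1]$,
\begin{equation}\label{eq:Str}
\begin{gathered}
\|w\|_S\le C\big(\|w(t_0)\|_2+\|Pw\|_{S'}\big),\\
S=L^\infty_tL^2_z\cap L^2_tL^{2n/(n-2)}_z,\qquad S'=L^1_tL^2_z+L^2_tL_z^{2n/(n+2)} .
\end{gathered}
\end{equation}
We shall also use the radial Sobolev inequality \cite{St77}:
\begin{equation}\label{eq:radial}
|w(z)|^2\le C|z|^{1-n}\|w\|_2\|\nabla w\|_2,\qquad w\in H^1\text{ radial}.
\end{equation}
Applying it to $e^{-i|z|^2/4t}w$ shows that $\|\nabla w\|_2$ may be replaced by $\|Jw\|_2/(2t)$. The same replacement is valid in the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\int|w|^{2+4/n}\le C\|w\|_2^{4/n}\|\nabla w\|_2^2 .
\end{equation}

\subsection{A tame estimate for the rescaled module}
Call $F(\omega)=g(|\omega|)\omega$, with $g$ real, \emph{elementary} if it is smooth, vanishes near $0$, and $|F'|+|\omega||F''|$ is bounded. For $\Lambda\ge1$ we use the pointwise quantity
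\[
|w|_\Lambda=|w|+\Lambda^{-1}|Jw| .
\]

\begin{lmm}\label{lem:tame}
Let $F$ be elementary. Suppose that $F=0$ for $|\omega|\le a$, that $|F'|\le L$, and that $|\omega||F''|\le\Lambda L$.
\begin{enumerate}
\item[(a)] $\|F\|_{\alpha,\theta}\lesssim L\Lambda^\theta a^{-\alpha}$.
\item[(b)] If $|JU|\lesssim|U|$, then $|F(U+w)-F(U)|_\Lambda\lesssim L|w|_\Lambda$.
\item[(c)] If $|U|\le a/2$ and $|JU|\lesssim a$, then $|F(U+w)|_\Lambda\lesssim L\,\one_{\{|w|\ge a/2\}}|w|_\Lambda$.
\end{enumerate}
\end{lmm}

\begin{proof}
Treating the cases $|\omega_1-\omega_2|\le|\omega_1|/2$ and $|\omega_1-\omega_2|>|\omega_1|/2$ separately, we find
\begin{equation}\label{eq:Fdiff}
|F'(\omega_1)-F'(\omega_2)|\lesssim L\min\big(1,\Lambda|\omega_1-\omega_2|/|\omega_1|\big).
\end{equation}
For (a), take $|\omega_1|\ge|\omega_2|$. The left side vanishes unless $|\omega_1|\ge a$, and $\min(1,x)\le x^\theta$.

For (b), equations \eqref{eq:chain} and \eqref{eq:Fdiff} give
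\[
|J(F(U+w)-F(U))|\lesssim L|Jw|+|F'(U+w)-F'(U)||JU|\lesssim L|Jw|+L\Lambda|w| .
\]

In (c), the left side vanishes unless $|w|\ge a/2$. On that set $|U|+|JU|\lesssim|w|$, and we apply \eqref{eq:chain}.
\end{proof}

\section{The contraction mapping scheme}\label{sec:contraction}

In this section we prove Theorem~\ref{thm:main}(i).

\subsection{The integral equation formulation}
Put $u=\T_tv$ and $F_t(\omega)=(2t)^{n/2}F((2t)^{-n/2}\omega)$. Then $\|F_t\|_{\alpha,\theta}=(2t)^{-\beta}\|F\|_{\alpha,\theta}$. By \eqref{eq:inter}, equation \eqref{eq:NLS} becomes
\begin{equation}\label{eq:Duh}
v(t)=e^{i\kappa(t,1)\Delta}v(1)-i\int_1^te^{i\kappa(t,t')\Delta}F_{t'}(v(t'))\,dt',\qquad\kappa(t,t')=\frac{t-t'}{4tt'} .
\end{equation}

For $0<\gamma<\beta-1$ define $r$ and $\rho$ by
\[
\frac1r=\frac12-\frac\gamma n,\qquad \frac1\rho=\frac\gamma\beta,\qquad\text{so that}\qquad\frac1{r'}=\frac1r+\frac\alpha\rho .
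\]
As $\gamma$ runs from $0$ to $\beta-1$, the difference $1/r-1/\rho$ decreases from $1/2$ to $(s_*+1-\beta)/n$. Since $s_*<\beta+\theta$, we can fix $\gamma$ so that
\begin{equation}\label{eq:exps}
0<\frac1r-\frac1\rho<\frac{1+\theta}n .
\end{equation}
Write $\delta_\ell v=v(\cdot+\ell)-v$, and set
\[
\|v\|_{X_r}=\|v\|_{W^{1,r}}+\sup_{0<|\ell|\le1}|\ell|^{-\theta}\|\delta_\ell\nabla v\|_r .
\]
Thus $X_r$ is the Besov space $B^{1+\theta}_{r,\infty}$ if $\theta>0$, and $W^{1,r}$ if $\theta=0$.

\begin{lmm}\label{lem:nonlin}
For $F\in\SF_{\alpha,\theta}$,
\begin{gather*}
\|F(v)\|_{X_{r'}}\lesssim\|F\|_{\alpha,\theta}\|v\|_{X_r}^{1+\alpha},\\
\|F(v_1)-F(v_2)\|_{r'}\lesssim\|F\|_{\alpha,\theta}\big(\|v_1\|_{X_r}+\|v_2\|_{X_r}\big)^\alpha\|v_1-v_2\|_r .
\end{gather*}
\end{lmm}

\begin{proof}
Define $q$ by $(1+\theta)/q=1/r+\theta/\rho$. If $\theta=0$ then $q=r$. Otherwise \eqref{eq:exps} gives $0<1/r-1/q<\theta/n$. In either case, Sobolev embedding yields
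\[
\|v\|_\rho+\|\nabla v\|_q\lesssim\|v\|_{X_r}.
\]
H\"older's inequality now gives the second estimate, and the bound for $F(v)$ in $W^{1,r'}$. Next,
\[
\delta_\ell\nabla F(v)=F'(v(\cdot+\ell))\,\delta_\ell\nabla v+\big(\delta_\ell F'(v)\big)\nabla v .
\]
In $L^{r'}$, up to the factor $\|F\|_{\alpha,\theta}$, the two terms are bounded by $\|v\|_\rho^\alpha\|\delta_\ell\nabla v\|_r$ and $\|\delta_\ell v\|_q^\theta\|v\|_\rho^{\alpha-\theta}\|\nabla v\|_q$. Since $\|\delta_\ell v\|_q\le|\ell|\|\nabla v\|_q$, the lemma follows.
\end{proof}

\subsection{The contraction mapping argument and convergence}
The operator $e^{i\kappa\Delta}$ maps $L^{r'}$ to $L^r$ with norm $O(|\kappa|^{-\gamma})$. It commutes with derivatives and translations, so the same bound holds from $X_{r'}$ to $X_r$. Splitting the integral at $t/2$, and using $\gamma<\beta-1<1$, we have
\[
\sup_{t\ge1}\int_1^t\kappa(t,t')^{-\gamma}(t')^{-\beta}\,dt'<\infty .
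\]
Since $\gamma<1$, we also have $H^3\subset W^{2,r}\subset X_r$. So the first term in \eqref{eq:Duh} is bounded in $X_r$ by $C_1\delta_0$.

Give the ball of radius $2C_1\delta_0$ in $L^\infty([1,\infty);X_r)$ the metric of $L^\infty_tL^r$. It is complete, by weak lower semicontinuity of the norm. By Lemma~\ref{lem:nonlin}, if $\delta_0$ is small then the right side of \eqref{eq:Duh} is a contraction of this ball. Let $v$ be the fixed point.

In the variable $s=1/(4t)\in(0,1/4]$ we have
\[
(-i\partial_s+\Delta)v=4t^2F_t(v),\qquad \|4t^2F_t(v)\|_{W^{1,r'}}\lesssim s^{\beta-2}.
\]
The pair $(2/\gamma,r)$ is admissible, and $s^{\beta-2}\in L^{(2/\gamma)'}(0,1/4)$ because $\gamma/2<\beta-1$. By the Strichartz estimates, $v$ lies in every admissible space and extends continuously to $s=0$ with values in $H^1$. The first fact identifies $\T_tv$ with the unique $L^2$ solution. The second says that $e^{i\Delta/4t}v(t)$ converges in $H^1$, that is, $\ang ze^{-it\Delta}u(t)$ converges in $L^2$. This proves part (i). \qed

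\section{Generation of a slow wave}\label{sec:slow}

From now on $s_*>\beta+\theta$. We fix $m$ with
\begin{equation}\label{eq:m}
\max\Big(\beta+\theta,\frac{2n}{n+4}\Big)<m<\min(s_*,2).
\end{equation}
To see that this is possible, note two things. If $\beta+\theta\ge2$, then $\alpha\ge4/(n+2)$ and so $s_*\le1$, contrary to our assumption. Also, either $2n/(n+4)\le\beta<s_*$, or else $s_*=n/\beta-n/2>2$. Observe that $1<m<n/2$.

\subsection{The data and the nonlinearity}\label{sec:setup}
Choose a smooth positive function $h$ on $[0,\infty)$ that is constant near $0$, equals $e^x$ for large $x$, and satisfies
\begin{equation}\label{eq:h}
0\le h'<1\ \text{ on }[0,1),\qquad h(x)=x\ \text{ on }[1,2],\qquad h'>1\ \text{ on }(2,\infty).
\end{equation}
Let $f(\zeta)=h(|\zeta|)^{-n}$. This is a radial Schwartz function with $|\partial^\nu f|\le C_\nu f$ for all $\nu$. Put
\[
u_\star=\T_1e^{-i\Delta/4}f,\qquad C_0=\sup_{t\ge1}\|e^{-i\Delta/4t}f\|_\infty+\|f\|_\infty .
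\]

Let $F_0$ be an elementary nonlinearity that vanishes for $|\omega|\le b$, and fix $0<\eps\le b/(2C_0)$. Fix also a nonzero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$, and define
\begin{equation}\label{eq:B}
B(y)=\frac\eps8|y|^2\int_{|y|/2}^{|y|}\chi(\lambda)(2\lambda)^{-n/2}\lambda^{-2}\,d\lambda .
\end{equation}
This is a nonzero radial function in $C_c^\infty(\R^n)$. Choose $\delta>0$ and then $K>0$ so that
\[
\|\nabla B\|_2^2<K\int(B^2-4\delta^2)_+\,dy .
\]
Let $\Gamma$ be smooth, with $0\le\Gamma\le K$, $\Gamma=0$ on $[0,\delta]$ and $\Gamma=K$ on $[2\delta,\infty)$. Set $\Phi(\omega)=-\Gamma(|\omega|)\omega$, and let $W(\tau,y)$ solve
\[
(i\partial_\tau+\Delta)W=\Phi(W),\qquad W(0)=-iB .
\]
By our choice of $K$, the conserved energy of $W$ is negative:
\begin{equation}\label{eq:neg}
E_W=\|\nabla W\|_2^2+\int G_\Phi(W)\,dy<0,\qquad G_\Phi(\omega)=-2\int_0^{|\omega|}\Gamma(a)a\,da .
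\end{equation}

All of these objects are now fixed. Constants may depend on them, and $o(1)$ refers to a new parameter $R\to\infty$. Put
\[
a_0=R^{-m-n/2},\qquad a_1=\eps(4R)^{-n/2},\qquad\Theta(a)=\tfrac12(\eps/a)^{2/n}.
\]
We define an \emph{emitter} $\Fe$ and a \emph{trap} $\Ft$ by
\begin{equation}\label{eq:pieces}
g_{\mathrm e}(a)=R^{-1-m}\chi\big(\Theta(a)/R\big)\cos\Theta(a),\qquad g_{\mathrm{tr}}(a)=-R^{-2}\,\Gamma(a/a_0).
\end{equation}

Both are elementary. The emitter is supported in $a_1\le|\omega|\le2^{n/2}a_1$. There $a\Theta'(a)=O(R)$, so Lemma~\ref{lem:tame} applies to it with $L\sim R^{-m}$ and $\Lambda=R$. The lemma applies to the trap with $L\sim R^{-2}$ and any $\Lambda\ge1$. Part (a) of the lemma and \eqref{eq:m} give
\begin{equation}\label{eq:small}
\|\Fe\|_{\alpha,\theta}\lesssim R^{\beta+\theta-m}\to0,\qquad\|\Ft\|_{\alpha,\theta}\lesssim R^{\alpha(m-s_*)}\to0 .
\end{equation}
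Since $a_1/a_0\to\infty$ and $m>1$, we have $g_{\mathrm e}+g_{\mathrm{tr}}\le0$ for large $R$.

In the rest of this section, $u$ is the solution of \eqref{eq:NLS} with
\[
F=F_0+\Fe+\Ft,\qquad u(1)=\eps u_\star .
\]
It is radial. Since $F$ is smooth and globally Lipschitz, $u$, $\nabla u$ and $Ju$ are continuous in $L^2$ and belong to $S$ on bounded time intervals.

\subsection{An approximate solution}
We correct the free wave by a phase, as in long range scattering \cite{Oz}, to account for the trap. For $1\le t\le R^2$ let
\[
A(t,\zeta)=\eps(2t)^{-n/2}f(\zeta),\qquad\phi(t,\zeta)=\int_1^tg_{\mathrm{tr}}(A(t',\zeta))\,dt',\qquad\psi=\frac{\Delta f}{4f},
\]
and define
\[
V=\eps e^{-i\phi}e^{-i\Delta/4t}f,\qquad V^\flat=\eps e^{-i\phi-i\psi/t}f,\qquad U=\T_tV,\qquad U^\flat=\T_tV^\flat .
\]
Then $U(1)=u(1)$ and $|U^\flat|=A$. The identity on which the construction rests is
\begin{equation}\label{eq:key}
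\Theta(|U^\flat|)=t\,h(|\zeta|)^2 .
\end{equation}

\begin{lmm}\label{lem:approx}
For $1\le t\le R^2$, the function $V$ is bounded in every $H^k$, and
\begin{gather}
|U|,\,|U^\flat|\le C_0\eps t^{-n/2},\qquad|JU|\lesssim t^{-n/2},\qquad|JU^\flat|\lesssim|U^\flat|,\label{eq:Upt}\\
\|U-U^\flat\|_{\W^1_t}\lesssim t^{-2},\qquad\|PU-\Ft(U^\flat)\|_{\W^1_t}\lesssim R^{-2}t^{-1}.\label{eq:Uerr}
\end{gather}
\end{lmm}

\begin{proof}
Since $|\partial_\zeta^\nu A|\lesssim A$, we have
\[
|\partial_\zeta^\nu g_{\mathrm{tr}}(A)|\lesssim R^{-2},\qquad|\partial_\zeta^\nu\phi|\lesssim R^{-2}t\le1 .
\]
The function $\psi$ is real, and is bounded with all its derivatives. This gives the $H^k$ bounds and \eqref{eq:Upt}. Both $e^{-i\Delta/4t}f$ and $e^{-i\psi/t}f$ equal $f-i\Delta f/(4t)+O(t^{-2})$ in $H^1$, which gives the first bound in \eqref{eq:Uerr}. Finally, by \eqref{eq:inter},
\[
\T_t^{-1}\big(PU-\Ft(U^\flat)\big)=g_{\mathrm{tr}}(A)(V-V^\flat)+\frac{\eps}{4t^2}[\Delta,e^{-i\phi}]e^{-i\Delta/4t}f .
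\]
The two terms are $O(R^{-2}t^{-2})$ and $O(R^{-2}t^{-1})$ in $H^1$.
\end{proof}

The difference $w=u-U$ vanishes at $t=1$ and solves
\begin{equation}\label{eq:w}
Pw=\big[\Ft(u)-\Ft(U^\flat)\big]+\Fe(U^\flat)+\SR ,
\end{equation}
where
\[
\SR=\big[\Fe(u)-\Fe(U^\flat)\big]+F_0(u)-\big[PU-\Ft(U^\flat)\big].
\]

\begin{lmm}\label{lem:apriori}
On $[1,R^2]$ we have $\||w|_R\|_S\lesssim R^{-m}$ and $\||\SR|_R\|_{S'}=o(R^{-m})$.
\end{lmm}

\begin{proof}
Suppose that $\||w|_R\|_S\le MR^{-m}$ on $[1,T]$, where $T\le R^2$ and $M$ is fixed. We estimate $|\SR|_R$ in $S'$ on this interval. Choose $C_2$ so that $|U|,|U^\flat|\le a_1/2$ for $t\ge C_2R$. In particular $\Fe(U^\flat)=0$ for such $t$.

By \eqref{eq:Uerr}, the last bracket in $\SR$ contributes $O(R^{-2}\log R)$. This is $o(R^{-m})$ because $m<2$.

For the first bracket we use three ranges of time.

\emph{The range $t\le R^{1/2}$.} By \eqref{eq:chain},
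\begin{equation}\label{eq:crude}
|\Fe(u)|_R\lesssim R^{-1-m}(|u|+|Ju|),
\end{equation}
and the same holds with $U^\flat$ in place of $u$. Both $u$ and $U^\flat$ are bounded in $\W^1_t$, since $MR^{1-m}\to0$. The contribution is $O(R^{-m-1/2})$.

\emph{The range $R^{1/2}\le t\le C_2R$.} We write $u-U^\flat=w+(U-U^\flat)$ and use Lemma~\ref{lem:tame}(b). The contribution is at most a constant times
\[
R^{-m}\int_{R^{1/2}}^{C_2R}(MR^{-m}+t^{-2})\,dt=o(R^{-m}).
\]

\emph{The range $t\ge C_2R$.} Lemma~\ref{lem:tame}(c) gives $|\Fe(u)|_R\lesssim R^{-m}\one_{\{|w|\ge a_1/2\}}|w|_R$. By Chebyshev's inequality,
\[
R^{-m}\|\one_{\{|w|\ge a_1/2\}}\|_{L^{n/2}}\lesssim R^{-m}\big(\|w\|_2/a_1\big)^{4/n}\lesssim M^{4/n}R^{2-m-4m/n}.
\]
This tends to zero because $m>2n/(n+4)$. By H\"older's inequality, the contribution in $L^2_tL^{2n/(n+2)}_z$ is $o(R^{-m})$.

The term $F_0(u)$ is treated in the same way, for all $t$, because $|U|\le b/2$. Here $\|\one_{\{|w|\ge b/2\}}\|_{L^{n/2}}\lesssim(MR^{-m})^{4/n}\to0$. Altogether, $\||\SR|_R\|_{S'}=o(R^{-m})$ on $[1,T]$.

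We turn to the other terms in \eqref{eq:w}. By \eqref{eq:crude}, $\||\Fe(U^\flat)|_R\|_{L^1L^2}\lesssim R^{-m}$. By Lemma~\ref{lem:tame}(b),
\begin{equation}\label{eq:trapdiff}
\big\||\Ft(u)-\Ft(U^\flat)|_R\big\|_2\lesssim R^{-2}\big(\||w|_R\|_2+t^{-2}\big).
\end{equation}
Apply \eqref{eq:Str} to $w$ and to $R^{-1}Jw$. The function $\eta(T)=R^m\||w|_R\|_{S([1,T])}$ then satisfies
\[
\eta(T)\le C+o(1)+CR^{-2}\int_1^T\eta(t)\,dt ,
\]
with $C$ independent of $M$. By Gronwall's inequality, $\eta(T)\le M_0$ for large $R$, with $M_0$ independent of $M$. We take $M=2M_0$ and conclude by continuity in $T$.
\end{proof}

\subsection{The resonance}
We now pass to the scale of the slow wave. For any function $w$ on spacetime put
\[
\tilde w(\tau,y)=a_0^{-1}w(R^2\tau,Ry).
\]
In these variables $J$ denotes $y+2i\tau\nabla_y$, so that $\|\tilde w(\tau)\|_{\W^1_\tau}\simeq R^m\||w(R^2\tau)|_R\|_2$. The function $\tilde u$ solves \eqref{eq:NLS} with nonlinearity $\tilde F(\omega)=R^2a_0^{-1}F(a_0\omega)$, and the trap becomes $\Phi$.

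The source $\Fe(U^\flat)$ in \eqref{eq:w} becomes $Q(\tau,y)=R^2a_0^{-1}\Fe(U^\flat)(R^2\tau,Ry)$. It is supported in $R^{-2}\le\tau\le C_2/R$.

\begin{lmm}\label{lem:res}
As $R\to\infty$,
\[
\Big\|\ang y\Big(\int e^{-i\tau\Delta}Q(\tau)\,d\tau-B\Big)\Big\|_2\to0 .
\]
\end{lmm}

\begin{proof}
Put $\sigma=R\tau=t/R$ and $x=|\zeta|=|y|/(2\sigma)$. By \eqref{eq:pieces} and \eqref{eq:key},
\[
\int e^{-i\tau\Delta}Q\,d\tau=\sum_\pm\int_{1/R}^{C_2}e^{-i\sigma\Delta/R}\Big(c\,e^{iR\Psi_\pm}e^{-i\phi-i\psi/t}\Big)d\sigma ,
\]
where
\[
c=\frac\eps2\chi(\sigma h(x)^2)\,(2\sigma h(x)^2)^{-n/2},\qquad\Psi_\pm=\sigma\big(x^2\pm h(x)^2\big).
\]
The function $c$ is bounded. It has bounded support in $(\sigma,y)$, since $\sigma h^2\le2$ there. We have $\phi=O(1/R)$ and $\psi/t=O(1/(R\sigma))$. By dominated convergence we may therefore drop the last exponential and integrate from $\sigma=0$, with an error $o(1)$ in $L^2$.

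The phases are smooth for $\sigma>0$, and a computation gives
\begin{equation}\label{eq:eik}
H_\pm:=\partial_\sigma\Psi_\pm+|\nabla_y\Psi_\pm|^2=h(x)^2\big(h'(x)^2\pm1\big).
\end{equation}
By \eqref{eq:h}, $H_+$ never vanishes. The function $H_-$ vanishes exactly on $Z=\{1\le x\le2\}$, and $\Psi_-=0$ on $Z$.

Suppose that $c_1$ is smooth and compactly supported in $\{\sigma>0,\ H_\pm\ne0\}$. Then
\[
c_1e^{iR\Psi_\pm}=(i\partial_\sigma+R^{-1}\Delta)\Big(-\frac{c_1}{RH_\pm}e^{iR\Psi_\pm}\Big)+O(R^{-1})\quad\text{in }L^1_\sigma L^2_y .
\]
The first term on the right is annihilated by $\int e^{-i\sigma\Delta/R}(\cdot)\,d\sigma$. Hence
\[
\int e^{-i\sigma\Delta/R}\big(c_1e^{iR\Psi_\pm}\big)\,d\sigma\to0\quad\text{in }L^2 .
\]
By density, this remains true for all $c_1\in L^1_\sigma L^2_y$ that vanish where $H_\pm=0$.

The only term that survives is thus
\[
\int e^{-i\sigma\Delta/R}(c\one_Z)\,d\sigma\longrightarrow\int c\one_Z\,d\sigma\quad\text{in }L^2 .
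\]
On $Z$ substitute $\lambda=\sigma h^2=|y|^2/(4\sigma)$. The condition $1\le x\le2$ becomes $|y|/2\le\lambda\le|y|$, and the limit is the function $B$ of \eqref{eq:B}.

For the weight, we use $ye^{-i\sigma\Delta/R}=e^{-i\sigma\Delta/R}(y+2i\sigma R^{-1}\nabla_y)$. When $2i\sigma R^{-1}\nabla_y=iR^{-1}\nabla_\zeta$ falls on $ce^{-i\phi-i\psi/t}$, the result is $O(R^{-1})$, with bounded support. Otherwise $c$ is replaced by
\[
(y-2\sigma\nabla_y\Psi_\pm)c=\mp2\sigma hh'\frac y{|y|}\,c .
\]
This amplitude is bounded, because $h'\lesssim h$. For the lower sign it equals $yc$ on $Z$. The previous argument therefore gives the limit $yB$.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:conv}
As $R\to\infty$, $\|\tilde w(1)-W(1)\|_{\W^1_1}\to0$.
\end{prop}

\begin{proof}
We use Duhamel's formula for the rescaled version of \eqref{eq:w}. By Lemma~\ref{lem:apriori}, $\tilde w$ is bounded in $\W^1_\tau$, and $\SR$ contributes $o(1)$ in that norm.

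Fix $\tau_0\in(0,1)$. By \eqref{eq:trapdiff}, the trap contributes $O(\tau_0)+o(1)$ up to time $\tau_0$. Likewise $\Phi(W)$ contributes $O(\tau_0)$ to $W$. Together with Lemma~\ref{lem:res}, this gives
\begin{equation}\label{eq:start}
\|\tilde w(\tau_0)-W(\tau_0)\|_{\W^1_{\tau_0}}\le C\tau_0+o(1),
\end{equation}
with $C$ independent of $\tau_0$.

By \eqref{eq:Upt}, the functions $\tilde U$, $\tilde U^\flat$ and $J\tilde U$ are $O(R^{m-n/2}\tau^{-n/2})$. They therefore tend to zero uniformly for $\tau_0\le\tau\le1$. On this interval, for large $R$, we have $Q=0$ and $\Phi(\tilde U^\flat)=0$. Also $\Phi(\tilde u)$, $\Phi'(\tilde u)$ and $\Phi(\tilde w)$ vanish outside $\Omega_\tau=\{|\tilde w|\ge\delta/2\}$, a set of bounded measure. Consequently
\[
\|\Phi(\tilde u)-\Phi(W)\|_2\le C\|\tilde w-W\|_2+o(1).
\]
We apply Gronwall's inequality with \eqref{eq:start}, and let $R\to\infty$ and then $\tau_0\to0$. This shows that $\tilde w(\tau)\to W(\tau)$ in $L^2$ for each $\tau\in(0,1]$.

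Next, \eqref{eq:chain} gives
\[
\|J\Phi(\tilde u)-J\Phi(W)\|_2\lesssim\|J(\tilde w-W)\|_2+\|J\tilde U\|_{L^2(\Omega_\tau)}+\big\||\Phi'(\tilde u)-\Phi'(W)|\,JW\big\|_2 .
\]
The function $\Phi'$ is bounded and Lipschitz, and $\tilde u(\tau)\to W(\tau)$ in measure. So the last two terms tend to zero in $L^1([\tau_0,1])$, by dominated convergence. A second application of Gronwall's inequality and \eqref{eq:start} finishes the proof.
\end{proof}

\section{Global properties}\label{sec:global}

\subsection{Trapped solutions}
The energy of $u$ is positive, and is almost entirely carried by radiation. To detect the bound part we subtract a free wave. This is a form of the asymptotic decoupling of energy used, for example, in \cite{Tao}.

Let $u$ be an $H^1$ solution of \eqref{eq:NLS}, and let $u_L$ be a free solution with Schwartz data. Set
\begin{equation}\label{eq:E}
\begin{aligned}
\SE(t)&=\|\nabla(u-u_L)\|_2^2+\int G(u)\,dz\\
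&=E(u)+\|\nabla u_L\|_2^2+2\operatorname{Re}\ang{u,\Delta u_L}.
\end{aligned}
\end{equation}
The first two terms in the second line are constant, and $\Delta u_L$ is a free solution. Using the same reasoning for the mass, we obtain
\begin{equation}\label{eq:dE}
|\SE'(t)|\le2\int|F(u)||\Delta u_L|\,dz,\qquad\Big|\frac d{dt}\|u-u_L\|_2^2\Big|\le2\int|F(u)||u_L|\,dz .
\end{equation}
By H\"older's inequality and the dispersive estimate,
\begin{equation}\label{eq:tail}
|\SE'(t)|\lesssim\|F\|_{\alpha,\theta}\|u\|_2^{1+\alpha}\|\Delta u_L(t)\|_{2/(1-\alpha)}\le C(u_L)\|F\|_{\alpha,\theta}\|u(1)\|_2^{1+\alpha}\,t^{-\beta}.
\end{equation}
Since $\beta>1$, the limit $\SE(\infty)$ exists.

\begin{defn}
The pair $(F,u(1))\in\SF_{\alpha,\theta}\times H^1$ is \emph{trapped} if $\SE(\infty)<0$ for some free solution $u_L$ with Schwartz data.
\end{defn}

\begin{lmm}\label{lem:open}
The trapped pairs form an open subset of $\SF_{\alpha,\theta}\times H^1$. The solution associated with a trapped pair satisfies \eqref{eq:nodecay} and does not scatter.
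\end{lmm}

\begin{proof}
Fix $u_L$. The energy $E(u(1))$ is a continuous function of the pair. So is $u(t)\in L^2$ for each fixed $t$, by the Strichartz estimates of the $L^2$ theory and the inequality $|F_1(\omega)-F_2(\omega)|\lesssim\|F_1-F_2\|_{\alpha,\theta}|\omega|^{1+\alpha}$. Hence $\SE(t)$ is continuous in the pair, by \eqref{eq:E}. By \eqref{eq:tail}, the convergence $\SE(t)\to\SE(\infty)$ is locally uniform. This proves openness.

If $\SE(\infty)<0$, then $\int G(u)\le\SE(\infty)/2$ for large $t$. As $|G(\omega)|\lesssim|\omega|^{\alpha+2}$, this gives \eqref{eq:nodecay}.

Suppose that $e^{-it\Delta}u(t)\to u_+$ in $L^2$. Since $u$ is bounded in $H^1$, we have $u_+\in H^1$, and $u-e^{it\Delta}u_+\to0$ in $L^{\alpha+2}$ by interpolation. Free solutions with $H^1$ data tend to zero in $L^{\alpha+2}$. This contradicts \eqref{eq:nodecay}.
\end{proof}

\subsection{A priori estimates for all time}

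\begin{prop}\label{prop:trapped}
In the setting of Section~\ref{sec:setup}, the pair $(F_0+\Fe+\Ft,\ \eps u_\star)$ is trapped for all sufficiently large $R$.
\end{prop}

\begin{proof}
The sign of $\SE(\infty)$ is unaffected by rescaling, so we work in the variables $(\tau,y)$, for $\tau\ge1$.

\emph{Step 1: constants.} Write $\tilde F(\omega)=\tilde g(|\omega|)\omega$, and let $\tilde G$ be the corresponding potential energy density. The rescaled emitter has coefficient at most $R^{1-m}$, and is supported in $|\omega|\ge1$. The rescaled $F_0$ has coefficient at most $CR^2(a_0|\omega|/b)^{4/n}\lesssim R^{-4m/n}|\omega|^{4/n}$. Therefore
\begin{equation}\label{eq:gtilde}
\tilde g(a)=0\ \text{ for }a\le\delta,\qquad|\tilde g(a)+\Gamma(a)|\le o(1)\,a^{4/n}.
\end{equation}
Put $M_1=\|B\|_2+1$ and $M_2^2=4KM_1^2+1$. By \eqref{eq:radial}, there is $d\ge1$ such that every radial $Y$ with
\begin{equation}\label{eq:boot}
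\|Y\|_2\le M_1,\qquad\|\nabla Y\|_2\le M_2
\end{equation}
satisfies $|Y|\le\delta/2$ for $|y|\ge d$. Let $D$ be the ball $\{|y|\le d\}$.

\emph{Step 2: the free wave.} Let $U_L$ be the free solution that agrees with $U$ at $t=R^2$. It has Schwartz data. By Lemma~\ref{lem:approx}, $\T_t^{-1}U_L$ is bounded in every $H^k$. In \eqref{eq:inter}, the operator $\nabla_y$ corresponds to $iy/(2\tau)+(2R\tau)^{-1}\nabla_\zeta$. Hence
\begin{equation}\label{eq:UL}
\|\tilde U_L(\tau)\|_{L^\infty(\R^n)}+\|\Delta\tilde U_L(\tau)\|_{L^\infty(D)}\lesssim R^{m-n/2}\tau^{-n/2}.
\end{equation}

Let $p=e^{-i\Delta}(\tilde w(1)-W(1))$. This is a radial $H^1$ function, and $\|\ang yp\|_2\to0$ by Proposition~\ref{prop:conv}. It need not be small in $H^1$, so we separate its outgoing part.

Let $\Pi_N$, for dyadic $N$, be radial Littlewood--Paley projections to $N/2\le|\xi|\le2N$. Fix a dyadic $N_0\ge4d$. Choose $N_1=N_1(R)$ so large that $\|\Pi_{>N_1}p\|_{H^1}\le1/R$, and put
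\[
p^{\mathrm{out}}=\sum_{N_0\le N\le N_1}\Pi_N\big(\one_{\{|y|\le N/4\}}\,p\big).
\]
This is a radial Schwartz function. By almost orthogonality,
\begin{equation}\label{eq:pin}
\begin{aligned}
\|p-p^{\mathrm{out}}\|_{H^1}^2&\lesssim N_0^2\|p\|_2^2+R^{-2}+\sum_NN^2\int_{|y|>N/4}|p|^2\,dy\\
&\lesssim\|\ang yp\|_2^2+R^{-2}=o(1).
\end{aligned}
\end{equation}

Suppose that $y\in D$, $|y'|\le N/4$, $|\xi|\ge N/2$ and $\tau\ge1$, where $N\ge N_0$. Then $|y-y'-2\tau\xi|\ge N\tau/2$. Integrating by parts in $\xi$, we see that the kernels of $e^{i\tau\Delta}\Pi_N$ and $\Delta e^{i\tau\Delta}\Pi_N$ at $(y,y')$ are $O(N^{n+2}(N^2\tau)^{-k})$ for every $k$. Summing in $N$ gives
\begin{equation}\label{eq:pout}
\|e^{i\tau\Delta}p^{\mathrm{out}}\|_{L^\infty(D)}+\|\Delta e^{i\tau\Delta}p^{\mathrm{out}}\|_{L^\infty(D)}\lesssim\tau^{-2}\|p\|_2 .
\end{equation}
Outside $D$, the function $e^{i\tau\Delta}p^{\mathrm{out}}$ is uniformly $o(1)$. To see this, apply \eqref{eq:radial} to $e^{i\tau\Delta}(p-p^{\mathrm{out}})$, using \eqref{eq:pin}, and apply its version with $J$ to $e^{i\tau\Delta}p$.

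We take $u_L=\tilde U_L+e^{i\tau\Delta}p^{\mathrm{out}}$. Since $m<n/2$ and $n\ge3$, estimates \eqref{eq:UL} and \eqref{eq:pout} give
\begin{equation}\label{eq:uL}
\sup_{\tau\ge1}\|u_L\|_{L^\infty(\R^n)}+\int_1^\infty\Big(\|u_L\|_{L^\infty(D)}+\|\Delta u_L\|_{L^\infty(D)}\Big)d\tau=o(1).
\end{equation}

\emph{Step 3: the initial energy.} Let $Y=\tilde u-u_L$. By \eqref{eq:pin},
\[
Y(1)=W(1)+e^{i\Delta}(p-p^{\mathrm{out}})\to W(1)\quad\text{in }H^1 .
\]
At $\tau=1$ we have $\tilde u=\tilde U+\tilde w$, where $\tilde U\to0$ uniformly and $\tilde w\to W(1)$ in $L^2$. The function $G_\Phi$ vanishes near zero and has a Lipschitz gradient, so $\int G_\Phi(\tilde u)\to\int G_\Phi(W(1))$.

Also $|\tilde u|\le2|\tilde w|$ wherever $|\tilde u|\ge\delta$. By \eqref{eq:gtilde} and the version of \eqref{eq:GN} with $J$,
\[
\int|\tilde G-G_\Phi|(\tilde u)\,dy\le o(1)\int|\tilde w|^{2+4/n}\,dy=o(1).
\]
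Hence $\SE(1)=E_W+o(1)$. Moreover $\|W(1)\|_2=\|B\|_2$, and $\|\nabla W(1)\|_2^2\le K\|B\|_2^2$ by \eqref{eq:neg}. So \eqref{eq:boot} holds strictly at $\tau=1$ for large $R$.

\emph{Step 4: continuity argument.} Suppose that \eqref{eq:boot} holds on $[1,T]$. By Step 1 and \eqref{eq:uL}, the set $\{|\tilde u|\ge\delta\}$ is contained in $D$, and $|\tilde u|\le2|Y|$ on it. So $\tilde F(\tilde u)$ is supported in $D$. By \eqref{eq:gtilde} and Sobolev embedding,
\[
\int|\tilde F(\tilde u)|\,dy\lesssim\int_D\big(|Y|+|Y|^{1+4/n}\big)\,dy\lesssim1 .
\]
Now \eqref{eq:dE} and \eqref{eq:uL} show that, on $[1,T]$ and uniformly in $T$,
\[
\SE(\tau)=E_W+o(1),\qquad\|Y(\tau)\|_2=\|B\|_2+o(1).
\]
Using \eqref{eq:gtilde}, \eqref{eq:GN} and $E_W<0$, we deduce that
\[
\|\nabla Y\|_2^2\le\SE+\int|\tilde G(\tilde u)|\,dy\le4KM_1^2+o(1).
\]
Thus \eqref{eq:boot} holds strictly on $[1,T]$ once $R$ is large, independently of $T$. By continuity it holds for all $\tau\ge1$. Therefore $\SE(\infty)=E_W+o(1)<0$.
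\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) was proved in Section~\ref{sec:contraction}. For part (ii) we construct elementary nonlinearities $F^{(j)}$ inductively, starting from $F^{(0)}=0$.

Given $F^{(j-1)}$, apply the construction of Section~\ref{sec:setup} with $F_0=F^{(j-1)}$ and with $\eps=\eps_j\le\eps_{j-1}/2$ sufficiently small, where $\eps_0=1$. Put
\[
F^{(j)}=F^{(j-1)}+\Fe+\Ft .
\]
For large $R$, the pair $(F^{(j)},\eps_ju_\star)$ is trapped, by Proposition~\ref{prop:trapped}. By Lemma~\ref{lem:open}, there is $\eta_j>0$ such that $(F,\eps_ju_\star)$ is trapped whenever $\|F-F^{(j)}\|_{\alpha,\theta}\le\eta_j$. By \eqref{eq:small}, we may choose $R$ at the $j$th step so large that also
\[
\|F^{(j)}-F^{(j-1)}\|_{\alpha,\theta}\le2^{-j}\min(1,\eta_1,\dots,\eta_{j-1}).
\]

The sequence $F^{(j)}$ then converges in $\SF_{\alpha,\theta}$. Its limit $F$ satisfies $\|F-F^{(j)}\|_{\alpha,\theta}\le\eta_j$ for all $j$, so every pair $(F,\eps_ju_\star)$ is trapped. Lemma~\ref{lem:open} gives \eqref{eq:nodecay} and the failure of scattering, on an $H^1$ neighbourhood of each $\eps_ju_\star$.

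Each increment has a nonpositive coefficient, so $g\le0$. The $j$th increment is linear on $\{|\omega|\ge\eps_j\}$. Near any $\omega\ne0$, therefore, all but finitely many increments are linear, and $F$ is smooth there. \qed

\begin{rmk}
Let $\SF^0$ be the closure of the elementary nonlinearities in $\SF_{\alpha,\theta}$. For each $j$, consider the set of $F\in\SF^0$ such that $(F,\eps u_\star)$ is trapped for some $0<\eps<1/j$. It is open by Lemma~\ref{lem:open}, and dense by Proposition~\ref{prop:trapped} and \eqref{eq:small}. By Baire's theorem, when $s_*>\beta+\theta$ small data scattering fails for a generic element of $\SF^0$.
\end{rmk}

\section{Conclusion}

We end with some questions that this work leaves open.

$\bullet$ Does small data scattering fail for the focusing pure power in some dimension, with $\alpha$ close to $2/n$? The only source of roughness is then the zero set of $u$. One would have to show that the zeros can play the part of our emitter.

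$\bullet$ The case $s_*=\beta+\theta$ is undecided. There the emitted wave has exactly the critical size, so the smallness of the data may be enough to restore scattering.

$\bullet$ We have shown that a part of the solution stays bound, but not that it converges to a standing wave. Its asymptotic shape is unknown.

$\bullet$ Klein--Gordon waves also have a phase that can be matched to their modulus, with Lorentz boosts in place of $J$. It would be interesting to use this to approach the conjecture of Keel and Tao \cite{KT99}.

\end{document}
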